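\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfQ}{\mathbf{Q}}
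\newcommand{\bk}{\mathbf{k}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1:}\ }
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Entrywise limit laws and confidence bands for the eigenvectors\\ of graph Laplacians on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the entrywise fluctuations of the eigenvectors of Gaussian-kernel graph Laplacians built from an i.i.d.\ sample on an unknown closed manifold of dimension $d\ge3$. Uniformly over the sample, the random error of each eigenvector is, to first order, the derivative of the limiting eigenfunction along an explicit random vector field, which is the same for all eigenvectors. The expansion holds for every polynomial bandwidth above the connectivity scale, for H\"older densities, and for eigenvalues of any multiplicity. It yields an entrywise central limit theorem and the exact size of the uniform error. After a jackknife and an extrapolation in the bandwidth, both results can be centred at the true eigenfunctions, which gives simultaneous confidence bands. The same correction gives $\sqrt n$ limit laws centred at the true eigenvalues, in every dimension, when the smoothness exceeds $d/4$.
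\end{abstract}

\tableofcontents

\section{Introduction}

Laplacian eigenmaps \citep{BN}, diffusion maps \citep{CL} and spectral clustering represent each observation by its entries in a few eigenvectors of a graph Laplacian. To attach an uncertainty to such a representation, one needs the distribution of these entries.

For data on a manifold, much is known about the size of the error. Rates of spectral convergence were obtained by \citet{CG}, \citet{CW}, \citet{Wahl}, \citet{GLV} and \citet{Divol}, among others, and uniform bounds for eigenvectors by \citet{DWW} and \citet{CGL}. \citet{CD} found the minimax rates when the manifold is known.

Much less is known about the distribution of the error. \citet{LGLS} proved a central limit theorem for simple eigenvalues, centred at their means. \citet{BP} allowed multiplicities and obtained limit laws for the sum of a cluster of eigenvalues and for a scalar measure of alignment between eigenspaces. The leading term of this scalar is the empirical squared norm of the sampled eigenfunctions, so it does not describe the entries of the eigenvectors. Both papers require bandwidths far above the connectivity scale, and both leave centring at the true spectral quantities open. Entrywise limit theorems exist for random graphs with a fixed kernel \citep{TP,TC}, where the noise comes from independent edges. To our knowledge, none is available for graph Laplacians with shrinking bandwidth.

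Our main result is a first-order expansion of the eigenvectors in the uniform norm. It has a simple geometric meaning. Up to a deterministic bias, the graph eigenvectors are the true eigenfunctions evaluated at slightly displaced data points. The displacement does not depend on the eigenvector, and it is an explicit sum of gradients of kernel density estimators. We deduce that the entries are asymptotically Gaussian with an explicit variance, and we find the exact asymptotic size of the largest error. These results hold as soon as the average degree grows like some positive power of $n$.

We also remove the bias, using only graph Laplacians computed on subsamples and at several bandwidths. This gives confidence bands for the true eigenfunctions. It also gives weak convergence of eigenvalues centred at the truth on an unknown manifold, which answers a question of \citet{BP}.

Several ideas are borrowed. The displacement is the analogue of the corrector in stochastic homogenization; see \citet{GM} for pointwise two-scale expansions, and \citet{AV} and \citet{GLV} for homogenization on point clouds. Combining subsamples of different sizes is the generalized jackknife of \citet{SGO}, in the form used by \citet{DJ} and \citet{Kol}. Deriving regularity from an invariance is a version of the parameter trick of \citet{Ang}. The main new ingredient is a weighted Lipschitz estimate for the resolvent, valid in a complex neighbourhood of the sampling distribution that is large enough to contain the empirical measure.

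Section~\ref{sec:prelim} collects notation and standard tools, and Section~\ref{sec:main} states the results. Sections~\ref{sec:res}--\ref{sec:proofs} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\head{Basic notation.} We write $\P_n$ for the empirical measure, $\P\psi=\int\psi\,d\P$, and $\mathscr G_\P$ for the $\P$-Brownian bridge. Constants $C,c>0$ may change from line to line. They may depend on the model and on all fixed parameters, but not on $n$ or the bandwidth. All estimates are asserted for large $n$.

\head{Manifolds.} A closed $C^{s+1}$ submanifold $\M\subset\R^p$ is the image of a smooth closed manifold $\M_0$ under a $C^{s+1}$ embedding $\iota$, and we identify $\M$ with $\M_0$. We fix a smooth background metric on $\M_0$. The distance $\dist$, the balls $B(x,t)$, the measure $dx$ and all function norms refer to it. The measure $\vol$, and the gradients and inner products in Section~\ref{sec:main}, refer to the metric induced by $\iota$. The two metrics are comparable, and $|\iota(x)-\iota(y)|\asymp\dist(x,y)$. We put $s_0=\min(s,1)/2$.

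\head{Elliptic estimates.} Let $\sa$ be a symmetric, uniformly positive matrix field and $\sm$ a uniformly positive function, both bounded in $C^{s_0}$. Let $z$ range over a compact set at positive distance from the spectrum of $-\sm^{-1}\div(\sa\nabla)$. The weak solution of $-\div(\sa\nabla u)-z\sm u=\div X+Y$ satisfies
\begin{equation}\label{eq:ell}
\|u\|_{W^{1,t}}\le C_t(\|X\|_{L^t}+\|Y\|_{L^t}),\qquad
\|u\|_{C^{1+\theta}}\le C_\theta(\|X\|_{C^\theta}+\|Y\|_\infty)
\end{equation}
for $1<t<\infty$ and $0<\theta\le s_0$. These are the Calder\'on--Zygmund and Schauder estimates \citep[Chapters 5 and 7]{GiM}. We also use the interior Schauder estimates of all orders.

\head{Holomorphic maps.} A Banach-valued map $F$ on an open subset of a complex normed space is called holomorphic if its restriction to every finite-dimensional affine subspace is. If $F$ is bounded on a ball of radius $\eta$, Cauchy's formula gives
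\begin{equation}\label{eq:cauchy}
\|F^{(k)}(b)[\dot b_1,\dots,\dot b_k]\|\le C_k\,\eta^{-k}\,\|\dot b_1\|\cdots\|\dot b_k\|\,\sup\|F\|
\end{equation}
on the concentric ball of half the radius.

\head{Moment inequality.} Let $Z$ be a function of independent variables $X_1,\dots,X_m$, and let $Z^{(i)}$ be its value when $X_i$ is replaced by an independent copy. By \citet[Theorem 2]{BBLM}, for every $t\ge2$,
\begin{equation}\label{eq:ES}
\|Z-\E Z\|_{L^t}\le C_t\Big\|\Big(\sum_i\E\big[(Z-Z^{(i)})^2\mid X_1,\dots,X_m\big]\Big)^{1/2}\Big\|_{L^t}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Setting}

\begin{assumption}\label{ass}
$\M\subset\R^p$ is a closed connected $d$-dimensional submanifold of class $C^{s+1}$, where $s>0$ is not an integer. The observations $X_1,\dots,X_n$ are i.i.d.\ with law $\P=f\,\vol$, where $f\in C^s$ is positive. The bandwidth is $\e=h^2$, with $h=n^{-a}$ and $0<a<1/d$.
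\end{assumption}

The assumption is in force throughout. Excluding integers is harmless, since our conditions on $s$ are strict inequalities. Let
\[
\fg_\e(x,y)=\frac1{(4\pi\e)^{d/2}}\exp\Big(-\frac{|x-y|^2}{4\e}\Big),\qquad
\hat\rho_{\e}(x)=\P_n\fg_\e(x,\cdot),\qquad \rho_\e(x)=\P\fg_\e(x,\cdot).
\]
Fix the normalization parameter $\alpha\in\R$ of \citet{CL}, and put $\beta=2-2\alpha$. The graph Laplacian is
\[
\hat L=\frac{I_n-\diag(\hat\pi)^{-1}\hat A}{\e},\qquad
\hat A_{ii'}=\fg_\e(X_i,X_{i'})\hat\nu_i\hat\nu_{i'},\qquad
\hat\nu_i=\frac{\hat\rho_\e(X_i)^{-\alpha}}n,\qquad \hat\pi_i=\sum_{i'}\hat A_{ii'}.
\]
Its eigenvalues $\hat\lambda_k$ are listed in non-decreasing order, and its eigenvectors $\hat\varphi_k$ are orthonormal with respect to $\hat\pi$. For $\alpha=0$, the $\hat\lambda_k$ and $\hat\rho_\e^{1/2}\hat\varphi_k$ are the eigenpairs of the symmetrically normalized Laplacian of \citet{BP}. We extend the eigenvectors to $\M$, without changing their entries, by the Nystr\"om formula
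\[
\hat\varphi_k(x)=\frac1{1-\e\hat\lambda_k}\,\frac{\sum_i\fg_\e(x,X_i)\hat\nu_i\hat\varphi_k(X_i)}{\sum_i\fg_\e(x,X_i)\hat\nu_i}.
\]
The limiting operator is $\cL=-f^{-\beta}\div_\M(f^\beta\nabla)$ on $L^2(f^\beta\vol)$. We fix an eigenvalue $\lambda$ of $\cL$ and let $\cJ$ be the set of indices at which it occurs.

\head{Choice of basis.} Fix real polynomials $(e_l)_{l\in\cJ}$ on $\R^p$ whose projections span the eigenspace of $\lambda$. By the Stone--Weierstrass theorem, generic polynomials of large enough degree have this property. With $V=(\langle\hat\varphi_k,e_l\rangle_{\hat\pi})_{k,l\in\cJ}$ and the orthogonal matrix $O=V(V^\top V)^{-1/2}$, define
\[
\hat\phi_l=\sum_{k\in\cJ}\hat\varphi_kO_{kl},\qquad \hat\Lambda=O^\top\diag(\hat\lambda_k)_{k\in\cJ}\,O.
\]
The same rule applied to $\cL$ gives an orthonormal basis $(\phi_k)_{k\in\cJ}$ of the eigenspace. For a simple eigenvalue, the rule only fixes a sign. We set $\hat\phi$ and $\hat\Lambda$ to zero if $V$ is singular, if $\e\hat\lambda_k>1/2$ for some $k\in\cJ$, or if an eigenvalue indexed by $\cJ$ equals one that is not. Then $\hat\Lambda$ and $\|\hat\phi_k\|_{C^1}$ are always bounded by $n^C$.

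\head{Bias correction.} Fix an integer $K\ge1$ and put $q_i=(-1)^{i-1}\binom Ki$, so that
\begin{equation}\label{eq:q}
\sum_{i=1}^Kq_i=1,\qquad \sum_{i=1}^Kq_i\,i^k=0\quad(1\le k<K).
\end{equation}
Assume that $K!$ divides $n$; otherwise discard fewer than $K!$ observations. For $j\le K$, split the sample into $j$ consecutive blocks of equal size. Let $\hat\phi_k^{(i,j)}$ and $\hat\Lambda^{(i,j)}$ be the averages over these blocks of $\hat\phi_k$ and $\hat\Lambda$, computed on each block with bandwidth $i\e$. Define
\[
\tilde\phi_k=\sum_{i,j=1}^Kq_iq_j\,\hat\phi_k^{(i,j)},\qquad
\tilde\Lambda=\sum_{i,j=1}^Kq_iq_j\,\hat\Lambda^{(i,j)}.
\]
For $K=1$ these are the ordinary estimators $\hat\phi_k$ and $\hat\Lambda$.

\subsection{First-order expansion and weak convergence of eigenvectors}

Let $\omega^\circ_1=1$ and $\omega^\circ_j=1-\alpha$ for $j\ge2$, and put $\omega_j=\sum_{i\le K,\ i\mid j}i\,q_i\,\omega^\circ_{j/i}$. Thus $\omega=\omega^\circ$ when $K=1$. The \emph{displacement field} is the random tangent vector field
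\begin{equation}\label{eq:chi}
\chi_n(x)=\frac{2\e}{f(x)}\sum_{j=1}^\infty\omega_j\,\nabla\big(\hat\rho_{j\e}-\rho_{j\e}\big)(x).
\end{equation}
For $d\ge3$, its size is described by
\[
r_n=\frac{h}{\sqrt{nh^d}},\qquad
\sigma^2=\frac{2}{(4\pi)^{d/2}}\sum_{j,l=1}^\infty\frac{\omega_j\omega_l}{(j+l)^{1+d/2}}\in(0,\infty).
\]
When $K=1$ and $\alpha=0$, this is $\sigma^2=2(4\pi)^{-d/2}\{\zeta(d/2)-\zeta(d/2+1)\}$, where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:vec}
Let $d\ge3$ and $k\in\cJ$.
\begin{itemize}
\item[(a)] For every $K\ge1$ there is $c>0$ such that, with probability at least $1-n^{-2}$,
\[
\sup_{x\in\M}\Big|\tilde\phi_k(x)-\E\tilde\phi_k(x)-\big\langle\nabla\phi_k(x),\chi_n(x)\big\rangle\Big|\le n^{-c}\,r_n.
\]
\item[(b)] If $s>1$, $a>1/(2s+d)$ and $K\ge K_0(d,s,a)$, the same holds with $\phi_k$ in place of $\E\tilde\phi_k$.
\end{itemize}
\end{theorem}

In the next two corollaries, $d\ge3$ and $\bar\phi_k$ denotes the deterministic function $\E\tilde\phi_k$. Under the conditions of part (b), it may be taken to be $\phi_k$.

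\begin{corollary}\label{cor:clt}
For distinct $x_1,\dots,x_m\in\M$, jointly in $i\le m$ and in finitely many $k$, possibly belonging to different eigenvalues,
\[
\frac{\tilde\phi_k(x_i)-\bar\phi_k(x_i)}{r_n}\ \xrightarrow{\ \mathrm{weakly}\ }\ \frac{\sigma}{\sqrt{f(x_i)}}\big\langle\nabla\phi_k(x_i),N_i\big\rangle,
\]
where the $N_i$ are independent standard Gaussian vectors in $T_{x_i}\M$. The same holds for the entries at $x_i=X_i$, with the $N_i$ defined conditionally on $X_1,\dots,X_m$.
\end{corollary}

For the uniform error, put $t_n=\sigma r_n\sqrt{2d\log(1/h)}$ and
\[
g_k=\frac{|\nabla\phi_k|}{\sqrt f},\qquad
\hat g_k(x)^2=\frac{1}{2\e n\hat\rho_\e(x)^2}\sum_{i=1}^n\fg_\e(x,X_i)\big(\hat\phi_k(x)-\hat\phi_k(X_i)\big)^2.
\]

\begin{corollary}\label{cor:band}
For every continuous $w>0$ on $\M$,
\[
t_n^{-1}\sup_\M w\,|\tilde\phi_k-\bar\phi_k|\ \longrightarrow\ \max_\M w\,g_k\qquad\text{in probability}.
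\]
Moreover, for every $\delta>0$, the band $\tilde\phi_k\pm t_n(\hat g_k+\delta)$ contains $\bar\phi_k$ on all of $\M$ with probability tending to one.
\end{corollary}

The band is computed from the data and $d$. By the first assertion, the constant in $t_n$ cannot be lowered when $\lambda>0$. As $a$ decreases to $1/(2s+d)$, the exponent of $r_n$ approaches that of $n^{-(s+1)/(2s+d)}$, the minimax rate of \citet{CD} for $s\ge2$ on a known manifold.

\begin{remark}
The field $\chi_n$ does not depend on $k$ or $\lambda$. The leading error of a spectral embedding $\Phi=(\phi_{k_1},\dots,\phi_{k_m})$ is therefore $d\Phi(\chi_n)$, which is tangent to $\Phi(\M)$. To first order, sampling noise moves the embedded points along the embedded manifold and not away from it. For $\alpha=K=1$, the field $\chi_n$ is the random part of a single mean-shift step.
\end{remark}

\begin{remark}
\citet{Divol} suggested that the stochastic $L^2$ error of eigenvectors should have order $h/\sqrt{nh^d}$. Part (a) shows that this is the exact order of the centred entries. It is smaller by a factor $h$ than the fluctuation of $\hat\rho_\e$. The entries $\hat\rho_\e^{1/2}\hat\phi_k$ of the symmetrically normalized Laplacian are thus dominated by the noise in the degrees, and dividing by $\hat\rho_\e^{1/2}$ removes that noise.
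\end{remark}

\subsection{First-order expansion and weak convergence of eigenvalues}

Define the matrix-valued function
\[
\Psi=\Big(\beta f^{\beta-1}\big\{\langle\nabla\phi_k,\nabla\phi_l\rangle-\lambda\phi_k\phi_l\big\}\Big)_{k,l\in\cJ}.
\]

\begin{theorem}\label{thm:val}
Let $d\ge1$, $s>d/4$, $1/(4s)<a<1/d$ and $K\ge K_0(d,s,a)$. Then
\[
\E\big\|\tilde\Lambda-\lambda I-(\P_n-\P)\Psi\big\|^2\le Cn^{-1-c}.
\]
In particular, the ordered eigenvalues $\tilde\lambda_k$ of $\tilde\Lambda$ satisfy
\[
\sqrt n\,(\tilde\lambda_k-\lambda)_{k\in\cJ}\ \xrightarrow{\ \mathrm{weakly}\ }\ \operatorname{spec}(\mathscr G_\P\Psi).
\]
\end{theorem}

\begin{remark}
For $f=1$ and $\alpha=0$, the function $\tr\Psi$ equals $-\sum_k\Delta_\M(\phi_k^2)$, the first-order term of \citet{BP}. In general, $\tr\Psi$ is the derivative of the sum of the eigenvalues with respect to $f$, so $\tr\tilde\Lambda$ is asymptotically efficient even when $\M$ is known. \citet{CD} show that the rate $n^{-1/2}$ is unattainable when $2\le s<d/4$ and $\beta\ne0$. In our proof the threshold arises because the bias condition $a>1/(4s)$ must be compatible with the connectivity condition $a<1/d$.
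\end{remark}

\subsection{Discussion}

\head{Low dimensions.} Theorem~\ref{thm:vec} does not cover $d\le2$. There the series for $\sigma^2$ diverges when $\alpha\neq1$, and distant observations contribute to the leading term.

\head{Multiplicities.} The estimators use $\cJ$. By Corollary~\ref{cor:hol} and Lemma~\ref{lem:disc}, each fixed graph eigenvalue converges at a polynomial rate. Grouping eigenvalues whose gaps are below $1/\log n$ therefore recovers $\cJ$ with probability tending to one.

\head{Limitations.} We treat only the Gaussian kernel and polynomially growing degrees. The order $K_0$ is not optimized, and the choice of $a$ and $K$ requires a lower bound on $s$. The bands have coverage tending to one; we do not derive an extreme value law that would give a prescribed level.

\subsection{Outline of proofs}

Section~\ref{sec:res} regards the graph Laplacian as a function of the measure and the embedding. It shows that the spectral quantities are bounded and holomorphic on a ball around the true model. Section~\ref{sec:inf} computes the effect of one observation, uniformly over this ball. Section~\ref{sec:bias} bounds the smoothing bias. Section~\ref{sec:proofs} shows that $\P_n$ lies well inside the ball. Holomorphy then makes the sampling bias a polynomial in $1/n$ up to a negligible error, and \eqref{eq:ES} turns Section~\ref{sec:inf} into the expansions.

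\section{Resolvent estimates for perturbed graph Laplacians}\label{sec:res}

Replacing $\e$ by $i\e$ with $i\le K$ only changes constants, so we write the proofs for $i=1$. We fix a small $\kappa\in(0,s_0/4]$ and put $\eta=h^\kappa$.

\subsection{Perturbations of the measure and the embedding}

For $\psi\in C^1$ and a complex measure $\mu$ on $\M_0$, define
\[
[\psi](x)=\sup_{B(x,h)}\big(|\psi|+h|\nabla\psi|\big),\qquad
\|\mu\|_*=\sup\Big\{\Big|\int\psi\,d\mu\Big|:\int[\psi]\,dx\le1\Big\}.
\]
The definitions give
\begin{equation}\label{eq:norm}
\begin{gathered}
\|\psi\,dx\|_*\le\|\psi\|_\infty,\qquad \|\psi\mu\|_*\le\|[\psi]\|_\infty\|\mu\|_*,\\
\|\delta_y\|_*\le Ch^{-d},\qquad \|\delta_y-\delta_{y'}\|_*\le Ch^{-d-1}\dist(y,y').
\end{gathered}
\end{equation}
If $\mu$ is positive, then also $\mu(B(x,h))\le Ch^d\|\mu\|_*$.

We consider pairs $b=(\mu,\jmath)$ with $\jmath\in C^1(\M_0;\mathbb C^p)$, normed by $\|b\|=\|\mu\|_*+\|\jmath\|_{C^1}$. The true model is $b_*=(\P,\iota)$, and $\cB=\{b:\|b-b_*\|<\eta\}$. For $b\in\cB$, let $\fg(x,y)=\fg_\e(\jmath(x),\jmath(y))$, with the squared norm extended bilinearly to $\mathbb C^p$. Define
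\begin{gather*}
\bfG\mu(x)=\int\fg(x,y)\,\mu(dy),\qquad \nu=(\bfG\mu)^{-\alpha}\mu,\qquad \varrho=\bfG\nu,\qquad \pi=\varrho\,\nu,\\
\bfT u=\frac{\bfG(u\nu)}{\varrho},\qquad \bfL=\frac{I-\bfT}\e,\qquad \bfR(z)=(\bfL-z)^{-1}.
\end{gather*}
These operators act on the complex space $C^1(\M_0)$. Lemma~\ref{lem:freeze}(a) shows that $\bfT$ and $\bfL$ are well defined. By the symmetry of $\fg$,
\begin{equation}\label{eq:form}
\int\psi\,\bfL u\,d\pi=\int\bfQ(\psi,u)\,d\nu,\quad
\bfQ(\psi,u)(x)=\frac1{2\e}\int\fg(x,y)\big(\psi(y)-\psi(x)\big)\big(u(y)-u(x)\big)\nu(dy).
\end{equation}

Let $\bar\fg(x,y)=h^{-d}\exp(-c\dist(x,y)^2/h^2)$, where $c$ may decrease from line to line. Then $|\nabla_x^i\nabla_y^j\fg|\le Ch^{-i-j}\bar\fg$ for $i,j\le1$. We call a positive function $S$ \emph{tame} if $S(y)\le Ce^{C\dist(x,y)/h}S(x)$. Such growth is absorbed by $\bar\fg$.

An \emph{adapted chart} at $x_0$ is a background normal chart composed with a linear map that makes the induced metric the identity at $x_0$. We use it on the ball $\{|x|<\sqrt h\}$, where $d\jmath$, $f$ and the density of $\vol$ are constant up to $O(\eta)$. With $\sn_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, we have on this ball
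\begin{equation}\label{eq:freeze}
|\fg(x,y)-\sn_\e(x-y)|+h|\nabla_x\fg(x,y)-\nabla\sn_\e(x-y)|\le C\eta\,\bar\fg(x,y).
\end{equation}
Convolutions in a chart are restricted to this ball. All Gaussian kernels convolved below have width at most $h/\eta$, so truncation costs less than any power of $h$, and we omit these errors. Put $\varrho_0=f^{1-\alpha}$.

\begin{lemma}\label{lem:freeze}
The following hold for $b\in\cB$.
\begin{itemize}
\item[(a)] Each of the following is at most $C\eta$:
\[
\|\bfG\mu-f\|_\infty+h\|\nabla\bfG\mu\|_\infty,\quad \|\varrho-\varrho_0\|_\infty+h\|\nabla\varrho\|_\infty,\quad \|\nu-\varrho_0\vol\|_*,\quad \|\pi-f^\beta\vol\|_*.
\]
\item[(b)] If $|\nabla u|\le S$ with $S$ tame, then in an adapted chart, for $|x|\le\sqrt h/2$,
\[
h^{-1}|\bfT u-\sn_\e*u|+|\nabla\bfT u-\sn_\e*\nabla u|\le C\eta S.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $\mu$ by $\P$ changes $\bfG\mu$ and $h\nabla\bfG\mu$ by $O(\eta)$, by the definition of $\|\cdot\|_*$. The first bound then follows from \eqref{eq:freeze}. The bound for $\nu$ follows from \eqref{eq:norm} and
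\[
\nu-\varrho_0\vol=(\bfG\mu)^{-\alpha}(\mu-\P)+\big((\bfG\mu)^{-\alpha}-f^{-\alpha}\big)\P.
\]
The same two steps give the bounds for $\varrho$ and $\pi$.

(b) Since $\bfT1=1$,
\[
\nabla\bfT u(x)=\int\nabla_x\Big(\frac{\fg(x,y)}{\varrho(x)}\Big)\big(u(y)-u(x)\big)\,\nu(dy).
\]
As a function of $y$, the integrand satisfies $[\,\cdot\,]\le C\bar\fg(x,y)S(x)$. We may therefore replace $\nu$ by $\varrho_0\vol$ at a cost $C\eta S(x)$. By (a) and \eqref{eq:freeze}, the result equals $\int\nabla\sn_\e(x-y)(u(y)-u(x))\,dy$ up to the same error. Integration by parts gives $\sn_\e*\nabla u$. The estimate for $\bfT u-u$ is obtained in the same way.
\end{proof}

\subsection{A weighted Lipschitz estimate}

Fix $y_0\in\M_0$ and $0\le\gamma<d$, and put
\[
W(x)=\big(1+\dist(x,y_0)/h\big)^{-\gamma},\qquad \varsigma_\ell(x,y)=\ell^{-d}e^{-\dist(x,y)/\ell}.
\]
The weight $W$ is tame. Since $\gamma<d$, its average over any ball centred at $x$ is at most $CW(x)$. Hence, for $0<\ell\le1$,
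\begin{equation}\label{eq:W}
\int\varsigma_\ell(x,y)W(y)\,dy\le CW(x),\qquad \int\frac{W(y)\,dy}{(\dist(x,y)+h)^{d}}\le C\log(1/h)\,W(x).
\end{equation}
With $\psi^\sharp(x)=\sup_{B(x,h)}(|\psi|+|\nabla\psi|)$, define
\[
\|u\|_W=\sup\frac{|u|+|\nabla u|}W,\qquad
\|w\|_W^-=\e\|w\|_W+\sup\Big\{\Big|\int\psi w\,d\pi\Big|:\int\psi^\sharp W\,dx\le1\Big\}.
\]

\begin{proposition}\label{prop:res}
Let $\Gamma$ be a compact set disjoint from the spectrum of $\cL$. For $b\in\cB$ and $z\in\Gamma$, the operator $\bfL-z$ is invertible on $C^1$, and
\begin{equation}\label{eq:conv}
\|\bfR(z)-(\cL-z)^{-1}\|_{C^1\to C^1}\le C\eta^{1/8}.
\end{equation}
Moreover, for every $\theta>0$ and uniformly in $y_0$,
\begin{equation}\label{eq:weighted}
\|\bfR(z)w\|_W\le C_\theta\,h^{-\theta}\|w\|_W^-.
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in C^1$, $w=(\bfL-z)u$ and $N=\|u\|_W+\eta^{-1}\e\|w\|_W$. Write the form of $\cL-z$ as
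\[
\mathcal E(\psi,u)=\int(\sa\nabla u\cdot\nabla\psi-z\sm u\psi)\,dx,\qquad \sm\,dx=f^\beta\vol.
\]
Its coefficients belong to $C^{s_0}$.

\step{1. The gradient varies slowly}
We have $u=\bfT u+\e(w+zu)$. Lemma~\ref{lem:freeze}(b) gives $|\nabla u-\sn_\e*\nabla u|\le C\eta NW$ in every adapted chart. Let $m=\lfloor\eta^{-2/3}\rfloor$. By telescoping and \eqref{eq:W},
\[
|\nabla u-\sn_{m\e}*\nabla u|\le Cm\eta NW\le C\eta^{1/3}NW\qquad\text{for }|x|\le\sqrt h/4.
\]
On $\{|x|\le\sqrt m\,h\}$, the gradient of $\sn_{m\e}*\nabla u$ is at most $CNW(0)/(\sqrt m\,h)$. Therefore, in local coordinates,
\begin{equation}\label{eq:osc}
|\nabla u(x)-\nabla u(y)|\le C\eta^{1/3}\big(1+\dist(x,y)/h\big)N\big(W(x)+W(y)\big).
\end{equation}
At distances larger than $\sqrt m\,h$ this inequality is trivial.

\step{2. Comparison with the limiting form}
Let $\ell=h\eta^{-1/6}$. For $\psi\in C^1$, let $\psi_\ell$ be its mollification at scale $\ell$, defined with a finite atlas and a partition of unity. Put
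\[
\|\psi\|'=\int(|\psi|+|\nabla\psi|)W\,dx,\qquad S(x)=\int\varsigma_\ell(x,y)(|\psi|+|\nabla\psi|)(y)\,dy.
\]
Then $S$ is tame, and \eqref{eq:W} gives
\begin{equation}\label{eq:moll}
\psi_\ell^\sharp+\ell|\nabla^2\psi_\ell|\le CS,\qquad \int SW\,dx\le C\|\psi\|',\qquad \int|\psi-\psi_\ell|W\,dx\le C\ell\|\psi\|'.
\end{equation}

The kernel bounds give $[\bfQ(\psi_\ell,u)]\le CNSW$. This uses only first derivatives of $\psi_\ell$ and $u$. By Lemma~\ref{lem:freeze}(a), both copies of $\nu$ in $\int\bfQ(\psi_\ell,u)\,d\nu$ can be replaced by $\varrho_0\vol$, at a cost $C\eta N\|\psi\|'$. In the inner integral, we use \eqref{eq:freeze} and expand both differences to first order. The relative errors are $h/\ell=\eta^{1/6}$ for $\psi_\ell$, by \eqref{eq:moll}, and $\eta^{1/3}$ for $u$, by \eqref{eq:osc}. Since $\int\sn_\e(x)xx^\top dx=2\e I$, we obtain
\[
\int\bfQ(\psi_\ell,u)\,d\nu=\int\sa\nabla u\cdot\nabla\psi_\ell\,dx+O(\eta^{1/6}N\|\psi\|').
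\]
Similarly, $\int\psi_\ell u\,d\pi=\int\sm\psi u\,dx+O(\eta N\|\psi\|')$.

To remove the mollification from the gradient term, let $X$ be the mollification of $\sa\nabla u$ at scale $\ell$. By \eqref{eq:osc} and \eqref{eq:W}, $|X-\sa\nabla u|+\ell|\nabla X|\le C\eta^{1/6}NW$. Integrating by parts in the term containing $X$, and using \eqref{eq:moll}, gives
\[
\Big|\int\sa\nabla u\cdot\nabla(\psi-\psi_\ell)\,dx\Big|\le C\eta^{1/6}N\|\psi\|'.
\]
Together with \eqref{eq:form}, these estimates yield
\begin{equation}\label{eq:weak}
\Big|\mathcal E(\psi,u)-\int\psi_\ell\,w\,d\pi\Big|\le C\eta^{1/6}N\|\psi\|'.
\end{equation}

\step{3. Choice of the test function}
Fix $x_0$ and a smooth bump $\zeta_h\ge0$ of mass one at scale $h$ around $x_0$. Let $D$ be the identity or a coordinate derivative. Let $\psi$ solve $\mathcal E(\psi,v)=\int\zeta_hDv\,dx$ for all $v$. By \eqref{eq:ell} with $t$ close to one, $\|\psi\|_{W^{1,t}}\le C_\theta h^{-\theta}$. We apply the interior Schauder estimate on a ball around $y$ of radius $c(\dist(x_0,y)+h)$. This ball meets the support of $\zeta_h$ only if $\dist(x_0,y)\le Ch$. Hence
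\[
|\psi(y)|+|\nabla\psi(y)|\le C_\theta h^{-\theta}(\dist(x_0,y)+h)^{-d},
\]
and \eqref{eq:W} gives $\|\psi\|'\le C_\theta h^{-2\theta}W(x_0)$. By \eqref{eq:osc}, $\int\zeta_hDu\,dx$ differs from $Du(x_0)$ by at most $C\eta^{1/3}NW(x_0)$. For small $\theta$, \eqref{eq:weak} now gives
\[
\|u\|_W\le C\eta^{1/8}N+Ch^{-2\theta}\|w\|_W^-.
\]
Absorbing the term $\eta^{1/8}\|u\|_W$, we obtain $\|u\|_W\le C\eta^{-1}\|w\|_W^-$.

In particular, $\bfL-z$ is injective. The operator $\bfT$ maps $C^0$ into $C^1$, so it is compact on $C^1$, and $\bfL-z$ is invertible. The ball $\cB$ grows when $\kappa$ decreases, so the last estimate holds with any smaller value of $\kappa$. This is \eqref{eq:weighted}.

For \eqref{eq:conv}, take $\gamma=0$ and $u_0=(\cL-z)^{-1}w$. By \eqref{eq:ell}, $\|u_0\|_{C^{1+s_0}}\le C\|w\|_\infty$. Moreover,
\[
\int\psi_\ell w\,d\pi=\mathcal E(\psi,u_0)+O(\eta\|w\|_{C^1}\|\psi\|').
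\]
Applying the argument above to $u-u_0$ gives $\|u-u_0\|_{C^1}\le C\eta^{1/8}(\|u\|_{C^1}+\|w\|_{C^1})$, and \eqref{eq:conv} follows.
\end{proof}

\subsection{Spectral quantities}

Let $\Gamma$ be a small circle around $\lambda$. Write $e=(e_k\circ\jmath)_{k\in\cJ}$ as a row vector, and define
\begin{gather*}
\Pi=-\frac1{2\pi\mathrm i}\oint_\Gamma\bfR(z)\,dz,\qquad
A=\int e^\top\Pi e\,d\pi,\qquad B=\int e^\top\bfL\Pi e\,d\pi,\\
U(b)=(\Pi e)A^{-1/2},\qquad H(b)=A^{-1/2}BA^{-1/2}.
\end{gather*}
Let $A_0$ be the analogue of $A$ for $\cL$. It is positive definite by the choice of $e$.

\begin{corollary}\label{cor:hol}
The maps $U:\cB\to(C^1)^{\cJ}$ and $H$ are holomorphic, and
\[
\|U(b)-(\phi_k)_{k\in\cJ}\|_{C^1}+\|H(b)-\lambda I\|+\|A-A_0\|\le C\eta^{1/8}.
\]
If $\P_m$ is an empirical measure with $(\P_m,\iota)\in\cB$, then $U(\P_m,\iota)$ and $H(\P_m,\iota)$ are the statistics $\hat\phi$ and $\hat\Lambda$ of that sample.
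\end{corollary}

\begin{proof}
The operator $\bfL$ depends holomorphically on $b$, and $\bfL\Pi=-(2\pi\mathrm i)^{-1}\oint z\bfR(z)\,dz$. The first assertions therefore follow from \eqref{eq:conv} and Lemma~\ref{lem:freeze}(a).

For $\mu=\P_m$, restriction to the sample points intertwines $\bfL$ and $\hat L$. On the kernel of the restriction, $\bfL=\e^{-1}I$. The two operators thus have the same spectrum and multiplicities away from $1/\e$, and their eigenfunctions correspond through the Nystr\"om formula. Apply \eqref{eq:conv} on $\Gamma$, and on a contour surrounding $[0,\lambda]$. Projections at distance less than one have equal rank, so $\Gamma$ encloses exactly the $\hat\lambda_k$ with $k\in\cJ$. Finally, $A=V^\top V$ and $B=V^\top\diag(\hat\lambda_k)V$.
\end{proof}

\section{Influence of a single observation}\label{sec:inf}

In this section, $b=(\mu,\iota)\in\cB$ with $\mu$ positive. A dot denotes the derivative in the direction $(\delta_y,0)$, and all bounds are uniform in $b$ and $y$. Differentiating the definition of $\nu$ gives
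\begin{equation}\label{eq:nudot}
\dot\nu=(\bfG\mu)^{-\alpha}\delta_y-\alpha(\bfG\mu)^{-1}\fg(\cdot,y)\,\nu.
\end{equation}
Since $\mu$ is positive, $\dot\nu$ and $\dot\pi=(\bfG\dot\nu)\nu+\varrho\dot\nu$ have bounded total variation.

\subsection{Eigenvalues}

\begin{lemma}\label{lem:infval}
We have $\|\dot A\|\le C$ and $\|\dot H-\Psi(y)\|\le C\eta^{1/8}$.
\end{lemma}

\begin{proof}
Let $u=\bfR(z)e_k$, $u'=\bfR(z)e_l$ and $Z=e_ku'+e_lu+zuu'$. By \eqref{eq:form},
\[
\Theta_{kl}(z):=\int e_k\bfR(z)e_l\,d\pi=\int Z\,d\pi-\int\bfQ(u,u')\,d\nu.
\]
The right-hand side is stationary with respect to $u$ and $u'$. Hence $\dot\Theta_{kl}=\int Y\,d\dot\nu$, where
\[
Y=\bfG(Z\nu)+\varrho Z-2\bfQ(u,u').
\]
By \eqref{eq:conv}, $u$ and $u'$ are within $C\eta^{1/8}$, in $C^1$, of their continuum versions $u_0,u_0'\in C^{1+s_0}$. Let $Z_0$ be the corresponding version of $Z$. Lemma~\ref{lem:freeze}(a) and \eqref{eq:freeze} give $Y=2\varrho_0(Z_0-\langle\nabla u_0,\nabla u_0'\rangle)+O(\eta^{1/8})$ uniformly. The measure $\dot\nu$ has mass $(1-\alpha)f(y)^{-\alpha}+O(\eta)$ and Gaussian decay at scale $h$ around $y$. Therefore
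\[
\dot\Theta_{kl}(z)=\beta f^{\beta-1}\big(Z_0-\langle\nabla u_0,\nabla u_0'\rangle\big)(y)+O(\eta^{1/8}).
\]
Integrating over $\Gamma$ bounds $\dot A$. Integrating against $z-\lambda$ extracts the double pole at $\lambda$, and gives $\dot B-\lambda\dot A=A_0^{1/2}\Psi(y)A_0^{1/2}+O(\eta^{1/8})$. It remains to differentiate $H=\lambda I+A^{-1/2}(B-\lambda A)A^{-1/2}$, in which $B-\lambda A=O(\eta^{1/8})$.
\end{proof}

\subsection{Eigenvectors}

Let $d\ge3$, and define
\[
\bk_x(y)=\frac{2\e}{f(x)}\sum_{j=1}^\infty\omega_j^\circ\,\nabla_x\fg_{j\e}(x,y),\qquad
E(x,y)=h^{-1/4}\big(\dist(x,y)+h\big)^{5/4-d}.
\]
Summing the Gaussian bounds gives
\begin{equation}\label{eq:E}
|\bk_x(y)|\le C(\dist(x,y)+h)^{1-d}\le CE(x,y),\qquad \int E(x,y)^2\,\mu(dy)\le Ch^{2-d}.
\end{equation}
The last bound uses $d\ge3$ and $\mu(B(\cdot,h))\le Ch^d$.

\begin{proposition}\label{prop:infvec}
There is $c>0$ such that, for all $x,y\in\M$,
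\[
\big|\dot U_k(x)-\langle\nabla\phi_k(x),\bk_x(y)\rangle\big|\le Ch^cE(x,y).
\]
\end{proposition}

\begin{proof}
Let $z\in\Gamma$, $u=\bfR(z)e_k$ and $u_0=(\cL-z)^{-1}e_k$. We work in an adapted chart at $y$, and put $\xi=2\nabla u_0(y)/f(y)$.

\step{1. The source}
We have $\dot u=\bfR(z)w$, where
\[
w(x)=-\dot\bfL u(x)=\frac1{\e\varrho(x)}\int\fg(x,x')\big(u(x')-\bfT u(x)\big)\,\dot\nu(dx').
\]
On the chart ball, $\nabla u=\nabla u_0(y)+O(\eta^{1/8})$. Also $\bfT u=u+O(\e)$ in $C^1$, by the equation for $u$. Insert \eqref{eq:nudot}, and apply Lemma~\ref{lem:freeze}(a) and \eqref{eq:freeze}. Since $\sn_\e(x-x')(x'-x)=2\e\nabla\sn_\e(x-x')$, we obtain
\begin{equation}\label{eq:source}
[w-w_0]\le C\eta^{1/8}h^{-1}\bar\fg(\cdot,y),\qquad w_0=\xi\cdot\nabla(\sn_\e-\alpha\sn_{2\e}).
\end{equation}
The identity $\int\bfL v\,d\pi=0$ holds for all $v$ and $b$. Differentiating it with $v=u$ fixed gives
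\begin{equation}\label{eq:mass}
\int w\,d\pi=\int\bfL u\,d\dot\pi=\int(e_k+zu)\,d\dot\pi=O(1).
\end{equation}

\step{2. An approximate solution}
Let $m=\lfloor\eta^{-1/(4d+12)}\rfloor$ and $\ell=\sqrt m\,h$. Define
\[
v=\e\,\xi\cdot\nabla\sum_{j=1}^m\omega_j^\circ\sn_{j\e},
\]
cut off smoothly at $|x|\asymp\sqrt h$. The semigroup property gives
\[
\e^{-1}(v-\sn_\e*v)=w_0-(1-\alpha)\,\xi\cdot\nabla\sn_{(m+1)\e}.
\]
We have $h^{-1}|v|+|\nabla v|\le Cm^{d/2+1}\varsigma_\ell(\cdot,y)$, and this bound is tame. By Lemma~\ref{lem:freeze}(b) and \eqref{eq:source}, the residual $w_1=w-(\bfL-z)v$ satisfies
\[
[w_1]\le C\big(\ell^{-1}+m^{d/2+1}\eta^{1/8}h^{-1}\big)\varsigma_\ell(\cdot,y)\le C\ell^{-1}\varsigma_\ell(\cdot,y).
\]
By \eqref{eq:mass} and $\int|v|\,d\pi\le C\ell$, we also have $\int w_1\,d\pi=O(1)$.

\step{3. The norm of the residual}
Take $y_0=y$ and $\gamma=d-1/4$ in the weight $W$. For $t\ge1$, we have $W\ge c(t\sqrt m)^{-\gamma}$ on $B(y,t\ell)$. This gives $\e\|w_1\|_W\le C\ell^{-d}m^{\gamma/2}$.

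Let $\int\psi^\sharp W\,dx\le1$, and let $\bar\psi$ be the mean of $\psi$ over $B(y,\ell)$. Then $|\bar\psi|\le C\ell^{-d}m^{\gamma/2}$. The Poincar\'e inequality and $\pi(B(\cdot,h))\le Ch^d$ give
\[
\int_{B(y,t\ell)}|\psi-\bar\psi|\,d\pi\le Ct^{d+1}\ell\int_{B(y,2t\ell)}\psi^\sharp\,dx\le Ct^{2d+1}\ell\,m^{\gamma/2}.
\]
Write $\int\psi w_1\,d\pi=\bar\psi\int w_1\,d\pi+\int(\psi-\bar\psi)w_1\,d\pi$, and sum over integer $t$ using the exponential decay of $w_1$. The result is
\[
\|w_1\|_W^-\le C\ell^{-d}m^{\gamma/2}=Ch^{-d}m^{-1/8}.
\]

\step{4. Concluding the proof}
Since $\dot u-v=\bfR(z)w_1$, the estimate \eqref{eq:weighted} with small $\theta$ gives $\|\dot u-v\|_W\le Ch^{c-d}$. When $\dist(x,y)\asymp1$, we have $h^{-d}W(x)\asymp E(x,y)$. For other $x$, we integrate the gradient along the geodesic ray from $y$, from $x$ out to distance of order one. In both cases $|\dot u(x)-v(x)|\le Ch^cE(x,y)$.

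We now compare $v(x)$ with $\langle\nabla u_0(x),\bk_x(y)\rangle$. The terms $j>m$ of $\bk_x$ contribute at most $C(\dist(x,y)+\ell)^{1-d}\le Cm^{-1/8}E(x,y)$. For $j\le m$, we use \eqref{eq:freeze} at bandwidth $j\e$ and the H\"older continuity of $\nabla u_0/f$. The total error is at most $C\eta E(x,y)$. Hence
\[
|\dot u(x)-\langle\nabla u_0(x),\bk_x(y)\rangle|\le Ch^cE(x,y).
\]
Integrate this over $\Gamma$ and multiply by $A^{-1/2}=A_0^{-1/2}+O(\eta^{1/8})$. The remaining term of $\dot U$ contains the derivative of $A^{-1/2}$. By Lemma~\ref{lem:infval} it is $O(1)$, which is at most $Ch^{1/4}E(x,y)$.
\end{proof}

\section{Bias of smoothed graph Laplacians}\label{sec:bias}

We write $U_\e$ and $H_\e$ to show the bandwidth. This section is deterministic, and its goal is the following result.

\begin{proposition}\label{prop:bias}
For every $\theta>0$ there is $K_0(s,\theta)$ such that, for $K\ge K_0$,
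\[
\Big\|\sum_{i=1}^Kq_iU_{i\e}(b_*)-(\phi_k)_{k\in\cJ}\Big\|_\infty\le Ch^{\min(s+1,2s)-\theta},\qquad
\Big\|\sum_{i=1}^Kq_iH_{i\e}(b_*)-\lambda I\Big\|\le Ch^{2s-\theta}.
\]
\end{proposition}

We compare $b_*$ with a smooth model. Let $N=\lceil s\rceil$, and let $\zeta\in C_c^\infty(\R^d)$ have integral one and vanishing moments of orders $1,\dots,2N$. Split $b_*$ by a partition of unity. In each chart, convolve the coordinate density and the map with $\ell^{-d}\zeta(\cdot/\ell)$. Let $b_\ell$ be the sum of the results.

For pairs with a continuous density, put $\|b\|_0=\|d\mu/dx\|_\infty+\|\jmath\|_{C^1}\ge\|b\|$. The pairs $b_\ell$ are bounded in $C^s\times C^{s+1}$, and $\|b_\ell-b_*\|_0\le C\ell^s$. Their derivatives of order $k$ have $\|\cdot\|_0$-norm at most $C_k\max(1,\ell^{s-k})$. In the next two lemmas, $h^{1-\kappa}/2\le\ell\le h^{1-\kappa}$, so that $\|b_\ell-b_*\|=o(\eta)$.

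\subsection{Mollifying the model}

\begin{lemma}\label{lem:moll}
We have
\[
\|U(b_*)-U(b_\ell)\|_\infty\le C\eta^{-2}(\ell^{s+1}+\ell^{2s}),\qquad \|H(b_*)-H(b_\ell)\|\le C\eta^{-N-1}\ell^{2s}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cauchy}, the second-order Taylor remainders at $b_\ell$ are $O(\eta^{-2}\ell^{2s})$. It remains to bound the first derivatives at $b_\ell$ in the direction $b_*-b_\ell$.

\step{1. Invariance}
For a smooth vector field $X$, let $D_X$ be the Lie derivative, $D_X(\mathsf p\,dx,\jmath)=(\div(\mathsf pX)\,dx,X\jmath)$. Pulling $b$ back by a diffeomorphism of $\M_0$ leaves $H$ unchanged and composes $U$ with the diffeomorphism. Differentiating along the flow of $X$ gives, for smooth $b\in\cB$,
\[
H'(b)[D_Xb]=0,\qquad U'(b)[D_Xb]=XU(b).
\]
We differentiate these identities with respect to $b$ in smooth directions:
\begin{gather}
H^{(k+1)}(b)[D_Xb,\dot b_1,\dots,\dot b_k]+\sum_{i=1}^kH^{(k)}(b)[\dot b_1,\dots,D_X\dot b_i,\dots,\dot b_k]=0,\label{eq:invH}\\
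U'(b)[D_X\dot b]=X\big(U'(b)[\dot b]\big)-U''(b)[D_Xb,\dot b].\label{eq:invU}
\end{gather}
Identity \eqref{eq:invH} moves a derivative off one argument. By induction, $H'(b_\ell)[D_{X_1}\cdots D_{X_N}\dot b]$ is a finite signed sum of terms
\[
H^{(k+1)}(b_\ell)[D^{I_1}b_\ell,\dots,D^{I_k}b_\ell,\dot b].
\]
Here each $D^{I_j}$ is a product of $|I_j|\ge1$ Lie derivatives, and $\sum_j|I_j|=N$. Since $N>s$, we have $\prod_j\max(1,\ell^{s-|I_j|})\le\ell^{s-N}$. Thus \eqref{eq:cauchy} and \eqref{eq:invU} give
\begin{equation}\label{eq:gain}
\begin{aligned}
\|H'(b_\ell)[D_{X_1}\cdots D_{X_N}\dot b]\|&\le C\eta^{-N-1}\ell^{s-N}\|\dot b\|_0,\\
\|U'(b_\ell)[D_X\dot b]\|_\infty&\le C\eta^{-2}\max(1,\ell^{s-1})\|\dot b\|_0.
\end{aligned}
\end{equation}

\step{2. The direction is a derivative}
Let $M\in\{1,N\}$, and let $v$ be one of the localized pieces of $b_*$. Taylor's formula gives
\[
v(x)-\int\zeta(y)v(x-\ell y)\,dy=\sum_{|I|=M}c_I\,\partial^I\Big(\ell^M\int_0^1(1-t)^{M-1}\int\zeta(y)\,y^I\,v(x-t\ell y)\,dy\,dt\Big).
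\]
The function $\zeta(y)y^I$ has vanishing moments of orders $0,\dots,N$. So $b_*-b_\ell$ is a finite sum of terms $D_{X_1}\cdots D_{X_M}\dot b$, with coordinate vector fields $X_j$ and $\|\dot b\|_0\le C\ell^{s+M}$. To make $\dot b$ smooth, we first mollify $v$ at a scale that is then sent to zero; the bounds are uniform in that scale. The lemma follows from \eqref{eq:gain}.
\end{proof}

\subsection{Extrapolation for the smooth model}

\begin{lemma}\label{lem:rich}
There are $U_0(b_\ell)$ and $H_0(b_\ell)$, depending on $\ell$ but not on $h$, such that
\[
\Big\|\sum_iq_iU_{i\e}(b_\ell)-U_0(b_\ell)\Big\|_\infty+\Big\|\sum_iq_iH_{i\e}(b_\ell)-H_0(b_\ell)\Big\|\le C\eta^{2K}h^{-1}.
\]
\end{lemma}

\begin{proof}
All objects in this proof refer to $b_\ell=(\mathsf p\,dx,\jmath)$, and measures are identified with their densities. Write the bandwidth as $\tau^2$, with $|\tau|\le\sqrt K\,h$. Let $\cR$ be the class of smooth tensor fields $w(x,\tau)$ that are even in $\tau$ and satisfy
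\[
|\partial_\tau^j\nabla^kw|\le C_{j,k,\theta}\,\ell^{-j-k-\theta}\qquad\text{for all $j,k\ge0$ and $\theta>0$}.
\]
This class is closed under products, and under composition with a function that is smooth near a fixed compact set containing the range.

\step{1. Kernel integrals}
If $w\in\cR$, then $\bfG w\in\cR$. To see this, split the integral with a fixed cutoff near the diagonal. The far part is smooth in $\tau$ and vanishes to infinite order at zero. In the near part, substitute $y=\exp_x(\tau\xi)$, using the background metric. The kernel becomes $\exp(-|\mathsf M(x,\tau\xi)\xi|^2/4)$. Here $\mathsf M$ is an average of the differential of $\jmath\circ\exp_x$ along a segment, and $|\mathsf M\xi|\ge c|\xi|$. Each derivative in $x$ or $\tau$ costs $\ell^{-1}$ and a power of $|\xi|$, which the Gaussian decay absorbs. The substitution $\xi\mapsto-\xi$ shows that the result is even in $\tau$.

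It follows that $\nu,\varrho,\pi\in\cR$. They are bounded below, and $\pi=\sm$ at $\tau=0$, where $\sa$ and $\sm$ now denote the coefficients of the limiting operator for $b_\ell$.

\step{2. Divergence form}
In the near part of \eqref{eq:form}, write $\psi(y)-\psi(x)$ as the integral of $\nabla\psi$ along the geodesic from $x$ to $y$. The geodesic flow preserves the Liouville measure $dx\,d\xi$, so we may move the base point to the point where $\nabla\psi$ is evaluated. This gives $\pi\bfL u=-\div(\mathsf Fu)+\mathsf Eu$, where $\mathsf Eu$ is the far part and
\[
\mathsf Fu(x)=\frac{1}{2(4\pi)^{d/2}}\int_0^1\!\!\int_{T_x\M_0}\xi\,\frac{u(x^+)-u(x^-)}{\tau}\,
e^{-|\jmath(x^+)-\jmath(x^-)|^2/4\tau^2}\,\nu(x^+)\nu(x^-)\,\Omega\,d\xi\,dt.
\]
Here $x^-=\exp_x(-t\tau\xi)$ and $x^+=\exp_x((1-t)\tau\xi)$. The factor $\Omega$ is the product of the cutoff and a Jacobian; it is a smooth function of $(x,\tau\xi,t)$ and equals one when $\tau\xi=0$.

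The difference quotient is an average of $\nabla u$ applied to $\xi$. As in Step 1, $u,\nabla u\in\cR$ therefore implies $\mathsf Fu,\mathsf Eu\in\cR$. At $\tau=0$, the Gaussian integral gives $\mathsf Fu=\sa\nabla u$, and $\mathsf Eu=0$.

\step{3. Correctors}
We construct $u^J=\sum_{j<J}\tau^{2j}u_j$, with $u^J,\nabla u^J\in\cR$, such that
\[
-\div(\mathsf Fu^J)+\mathsf Eu^J-\pi(zu^J+e_k)
\]
vanishes to order $2J$ at $\tau=0$. We start with $u^0=0$. Given $u^j$, the coefficient of $\tau^{2j}$ in this residual is $\div X+Y$, where $X$ and $Y$ have $C^k$ norms $O(\ell^{-2j-k-\theta})$. Let $u_j$ solve
\[
-\div(\sa\nabla u_j)-z\sm u_j=-\div X-Y.
\]
The estimates \eqref{eq:ell} apply uniformly in $\ell$, because the coefficients are bounded in $C^{s_0}$ and converge uniformly to those of $\cL$. Together with interior Schauder estimates on balls of radius $\ell$, they show that $u_j$ and $\nabla u_j$ obey the same bounds as $X$ and $Y$. Since $|\tau|\le\ell$, the induction closes.

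By Taylor's formula, $\|(\bfL-z)u^J-e_k\|_{C^1}\le C\eta^{2J}\ell^{-3}$. By \eqref{eq:conv}, $u^J$ approximates $\bfR(z)e_k$ with the same accuracy at $\tau^2=i\e$. We choose $J$ so large that this error is at most $\eta^{2K}$.

\step{4. Concluding the proof}
Replace $\bfR(z)e_k$ by $u^J$ in the contour integrals defining $\Pi e$, $A$ and $B$. The resulting version of $A$ is $A_0+o(1)$ at $\tau=h$, and it varies by $o(1)$ over the range of $\tau$. We thus obtain elements of $\cR$ that equal $U_{i\e}(b_\ell)$ and $H_{i\e}(b_\ell)$ at $\tau^2=i\e$, up to $O(\eta^{2K})$. Their values at $\tau=0$ depend only on $b_\ell$; call them $U_0(b_\ell)$ and $H_0(b_\ell)$. By evenness, Taylor's formula and \eqref{eq:q}, every $w\in\cR$ satisfies
\[
\Big|\sum_iq_iw(\cdot,\sqrt i\,h)-w(\cdot,0)\Big|\le Ch^{2K}\ell^{-2K-1}\le C\eta^{2K}h^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
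Choose $\kappa$ small in terms of $s$ and $\theta$, and then $K_0$ such that $\eta^{2K_0}h^{-1}\le h^{2s}$. Let $\Sigma(h)=\sum_iq_iU_{i\e}(b_*)$ and $\theta'=\min(s+1,2s)-\theta$; we may assume $\theta'>0$. The two lemmas give $\|\Sigma(h)-U_0(b_\ell)\|_\infty\le Ch^{\theta'}$.

Let $h'=2^{-1/(1-\kappa)}h$. The value $\ell=h^{1-\kappa}/2$ is admissible for both $h$ and $h'$, so $\|\Sigma(h)-\Sigma(h')\|_\infty\le Ch^{\theta'}$. By Corollary~\ref{cor:hol}, $\Sigma(h)\to(\phi_k)_{k\in\cJ}$ as $h\to0$. Summing the geometric series proves the first bound. The proof for $H$ is identical.
\end{proof}

\section{First-order expansions for graph Laplacians}\label{sec:proofs}

From now on, $\kappa$ is so small that $ad+a\kappa(2d+4)<1$. We write $\P_m$ for the empirical measure of a block of size $m=n/j$, where $j\le K$.

\subsection{The empirical measure and the sampling bias}

\begin{lemma}\label{lem:disc}
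With probability at least $1-\exp(-n^c)$, we have $\|\P_m-\P\|_*\le C\eta^2$. On this event, the same bound holds after replacing any one observation by any point of $\M$.
\end{lemma}

\begin{proof}
Partition $\M_0$ into cells $Q$ of diameter at most $\eta^2h$ and volume $|Q|\ge c(\eta^2h)^d$. The quantity $m\eta^4|Q|$ is at least a positive power of $n$. By Bernstein's inequality, $|(\P_m-\P)(Q)|\le\eta^2|Q|$ for all cells with the stated probability. Replace a test function $\psi$ on each cell by its value at one point. This gives $|(\P_m-\P)\psi|\le C\eta^2\int[\psi]\,dx$. The last assertion follows from \eqref{eq:norm} and $1/(mh^d)\le\eta^2$.
\end{proof}

We call this the \emph{good event}. All quantities below are bounded by a power of $n$, so its complement contributes negligibly to every moment.

\begin{lemma}\label{lem:jack}
Uniformly in $x$,
\[
\E\tilde\phi(x)=\sum_iq_iU_{i\e}(b_*)(x)+O(\eta^K),\qquad \E\tilde\Lambda=\sum_iq_iH_{i\e}(b_*)+O(\eta^K).
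\]
\end{lemma}

\begin{proof}
Let $F(\mu)$ be an entry of $U_{i\e}(\mu,\iota)(x)$ or of $H_{i\e}(\mu,\iota)$. On the good event, Corollary~\ref{cor:hol} and \eqref{eq:cauchy} show that the corresponding block statistic equals
\[
F(\P)+\sum_{k=1}^K\frac1{k!}F^{(k)}(\P)[\P_m-\P,\dots,\P_m-\P]+O(\eta^{K}).
\]
By \eqref{eq:norm}, the map $y\mapsto\delta_y$ is Lipschitz for $\|\cdot\|_*$, so expectation commutes with each argument of $F^{(k)}(\P)$. Expand $\P_m-\P=m^{-1}\sum_l(\delta_{X_l}-\P)$. A term in which some index occurs only once has mean zero.

Group the other terms by their pattern of equal indices. A pattern with $g$ distinct indices has $1\le g\le k/2$. It contributes $m(m-1)\cdots(m-g+1)/m^k$ times a number that does not depend on $m$. The expectation of the block statistic is therefore $F(\P)+O(\eta^K)$ plus a polynomial in $1/m=j/n$. This polynomial has degree less than $K$ and no constant term, so it is annihilated by \eqref{eq:q}.
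\end{proof}

\subsection{Eigenvalues of graph Laplacians}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Let $Z$ be an entry of $\hat\Lambda-\P_m\Psi$, computed on one block. On the good event, replace one observation, and integrate the derivative of $H$ along the segment between the two empirical measures. These are positive measures in $\cB$. By Lemma~\ref{lem:infval}, $Z$ changes by at most $C\eta^{1/8}/m$. Hence \eqref{eq:ES} gives $\operatorname{Var}Z\le C\eta^{1/4}/n$.

The average of $\P_m\Psi$ over the blocks is $\P_n\Psi$, and $\sum q_iq_j=1$. Therefore
\[
\E\|\tilde\Lambda-\E\tilde\Lambda-(\P_n-\P)\Psi\|^2\le C\eta^{1/4}/n.
\]
Choose $\theta$ with $a(2s-\theta)>1/2$. Choose $K_0$ as in Proposition~\ref{prop:bias}, and so large that $\eta^{K_0}\le1/n$. That proposition and Lemma~\ref{lem:jack} give $\|\E\tilde\Lambda-\lambda I\|\le Cn^{-1/2-c}$. The weak limit follows from the central limit theorem and the continuity of ordered eigenvalues.
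\end{proof}

\subsection{Eigenvectors of graph Laplacians}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
Fix $x$ and a block, and put $Z=\hat\phi_k(x)-\langle\nabla\phi_k(x),\P_m\bk_x\rangle$. By Proposition~\ref{prop:infvec}, on the good event, replacing $X_l$ by $y$ changes $Z$ by at most
\[
Ch^cm^{-1}\big(E(x,X_l)+E(x,y)\big).
\]
Apply \eqref{eq:E} to $\P_m$ and to $\P$. The conditional sum in \eqref{eq:ES} is then at most $Ch^{2c}h^{2-d}/m\le Ch^{2c}r_n^2$ on that event. Hence $\|Z-\E Z\|_{L^t}\le C_th^cr_n$ for every $t\ge2$, uniformly in $x$.

Now average over the blocks, and sum over $i$ and $j$ with weights $q_iq_j$. By the definition of $\omega$, the centred linear terms add up to $\langle\nabla\phi_k,\chi_n\rangle$. The remainder is H\"older continuous in $x$, with a constant bounded by $n^C$. Markov's inequality with large $t$, and a union bound over a net with polynomially many points, prove (a).

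For (b), the condition $a>1/(2s+d)$ means that $h^{s+1-\theta}\le n^{-c}r_n$ for some $\theta,c>0$. Choose $K_0$ as in the proof of Theorem~\ref{thm:val}. Since $s>1$, Proposition~\ref{prop:bias} and Lemma~\ref{lem:jack} give
\[
\|\E\tilde\phi_k-\phi_k\|_\infty\le C(h^{s+1-\theta}+n^{-1})\le Cn^{-c}r_n.\qedhere
\]
\end{proof}

In the two remaining proofs, $\bk_x$ is defined with $\omega$ in place of $\omega^\circ$, so that $\chi_n(x)=(\P_n-\P)\bk_x$. The bound \eqref{eq:E} still holds.

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
In an adapted chart at $x$, substitute $y=hy'$. Dominated convergence applies because $(1+|y'|)^{2-2d}$ is integrable for $d\ge3$. We also use the identity
\[
\int\nabla\sn_j\otimes\nabla\sn_l\,dy'=\frac{(4\pi(j+l))^{-d/2}}{2(j+l)}\,I.
\]
It follows that, uniformly in $x$,
\begin{equation}\label{eq:var}
h^{d-2}\,\P(\bk_x\otimes\bk_x)\longrightarrow\frac{\sigma^2}{f(x)}\,I.
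\end{equation}
The limit is positive, since the Fourier transform $\sum_j\omega_je^{-j|\xi|^2}$ of $\sum_j\omega_j\sn_j$ has $\omega_1=K\ne0$.

The means $\P\bk_x$ are bounded, and so are the cross moments at distinct fixed points. Each summand of $\chi_n/r_n$ is $O((nh^d)^{-1/2})$. The Lindeberg theorem therefore shows that the vectors $\chi_n(x_i)/r_n$ converge to the independent vectors $\sigma f(x_i)^{-1/2}N_i$. Theorem~\ref{thm:vec} gives the claim.

For $x_i=X_i$, we condition on $X_1,\dots,X_m$. These observations contribute $o(r_n)$ to $\chi_n$, and the expansion is uniform in $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
By Theorem~\ref{thm:vec}, it suffices to study $Z=w\langle\nabla\phi_k,\chi_n\rangle$. Let $G=\max wg_k$. By \eqref{eq:var}, $\operatorname{Var}Z(x)=\sigma^2r_n^2\{w(x)^2g_k(x)^2+o(1)\}$ uniformly in $x$. The summands of $Z(x)$ are $O(r_nn^{-c})$.

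\step{1. Upper bound}
The field $f\chi_n$ is the tangential part of the vector field $V_n$ obtained by using ambient gradients in the sum \eqref{eq:chi}. The kernel of $V_n$ is $O((\dist+h)^{1-d})$, and its derivative is $O((\dist+h)^{-d})$. Bernstein's inequality on a polynomial net gives
\[
\sup_\M\,(|V_n|+h|\nabla V_n|)\le Ct_n
\]
with probability tending to one. On this event, $Z$ oscillates by at most $(C\delta+o(1))t_n$ on balls of radius $\delta h$. A $\delta h$-net has $O((\delta h)^{-d})$ points. Bernstein's inequality bounds the maximum of $|Z|$ over this net by $(G+\delta)t_n$, with probability tending to one. Finally, let $\delta\to0$.

\step{2. Lower bound}
Assume $G>0$ and fix a large $L$. In the open set where $wg_k>G-\delta$, choose $M\asymp h^{-d}$ points at mutual distances at least $3Lh$. At each such point $x$, restrict $\bk_x$ to $B(x,Lh)$. The discarded parts have variance at most $CL^{2-d}r_n^2$. By Bernstein's inequality, they are all $O(L^{1-d/2}t_n)$ with probability tending to one.

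Replace the sample size by an independent Poisson variable with mean $n$. With probability tending to one, this adds or removes $O((\sqrt n\,h^d+1)\log n)$ points in each ball, and so changes each restricted sum by $o(r_n)$. The restricted sums are now independent. By Cram\'er's moderate deviation theorem, each exceeds $\sqrt{2(1-\delta)\log M}$ standard deviations with probability at least $M^{-1+\delta/2}$. At least one of them does so with probability tending to one. Letting $L\to\infty$ and $\delta\to0$ proves the first assertion.

\step{3. The band}
On the good event, $\hat\phi_k\to\phi_k$ in $C^1$ by Corollary~\ref{cor:hol}. Lemma~\ref{lem:freeze}(a) and \eqref{eq:freeze} then give $\hat g_k\to g_k$ uniformly. Apply the first assertion with $w=1/(g_k+\delta/2)$, for which $\max wg_k<1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Angenent(1990)]{Ang} Angenent, S. (1990). Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 91--107.

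\bibitem[Armstrong and Venkatraman(2023)]{AV} Armstrong, S. and Venkatraman, R. (2023). Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149.

\bibitem[Bae and Polonik(2026)]{BP} Bae, E. and Polonik, W. (2026). First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds. arXiv:2611.13623.

\bibitem[Belkin and Niyogi(2003)]{BN} Belkin, M. and Niyogi, P. (2003). Laplacian eigenmaps for dimensionality reduction and data representation. \emph{Neural Comput.} 15, 1373--1396.

\bibitem[Boucheron et al.(2005)]{BBLM} Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.

\bibitem[Calder and Garc\'ia Trillos(2022)]{CG} Calder, J. and Garc\'ia Trillos, N. (2022). Improved spectral convergence rates for graph Laplacians on $\e$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.} 60, 123--175.

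\bibitem[Calder et al.(2022)]{CGL} Calder, J., Garc\'ia Trillos, N. and Lewicka, M. (2022). Lipschitz regularity of graph Laplacians on random data clouds. \emph{SIAM J. Math. Anal.} 54, 1169--1222.

\bibitem[Chaubet and Divol(2025)]{CD} Chaubet, Y. and Divol, V. (2025). Minimax spectral estimation of weighted Laplace operators. arXiv:2511.22694.

\bibitem[Cheng and Wu(2022)]{CW} Cheng, X. and Wu, N. (2022). Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. \emph{Appl. Comput. Harmon. Anal.} 61, 132--190.

\bibitem[Coifman and Lafon(2006)]{CL} Coifman, R. R. and Lafon, S. (2006). Diffusion maps. \emph{Appl. Comput. Harmon. Anal.} 21, 5--30.

\bibitem[Dhaene and Jochmans(2015)]{DJ} Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Rev. Econ. Stud.} 82, 991--1030.

\bibitem[Divol(2026)]{Divol} Divol, V. (2026). Spectral stability of empirical metric-measure Laplacians. arXiv:2608.23150.

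\bibitem[Dunson et al.(2021)]{DWW} Dunson, D. B., Wu, H.-T. and Wu, N. (2021). Spectral convergence of graph Laplacian and heat kernel reconstruction in $L^\infty$ from random samples. \emph{Appl. Comput. Harmon. Anal.} 55, 282--336.

\bibitem[Garc\'ia Trillos et al.(2025)]{GLV} Garc\'ia Trillos, N., Li, C. and Venkatraman, R. (2025). Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds. arXiv:2506.00171.

\bibitem[Giaquinta and Martinazzi(2012)]{GiM} Giaquinta, M. and Martinazzi, L. (2012). \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed. Edizioni della Normale.

\bibitem[Gu and Mourrat(2016)]{GM} Gu, Y. and Mourrat, J.-C. (2016). Pointwise two-scale expansion for parabolic equations with random coefficients. \emph{Probab. Theory Related Fields} 166, 585--618.

\bibitem[Koltchinskii(2022)]{Kol} Koltchinskii, V. (2022). Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.

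\bibitem[Li et al.(2025)]{LGLS} Li, C., Garc\'ia Trillos, N., Li, H. and Suchan, L. (2025). Central limit theorems for the eigenvalues of graph Laplacians on data clouds. arXiv:2507.18803.

\bibitem[Schucany et al.(1971)]{SGO} Schucany, W. R., Gray, H. L. and Owen, D. B. (1971). On bias reduction in estimation. \emph{J. Amer. Statist. Assoc.} 66, 524--533.

\bibitem[Tang and Cape(2025)]{TC} Tang, M. and Cape, J. R. (2025). Eigenvector fluctuations and limit results for random graphs with infinite rank kernels. arXiv:2501.15725.

\bibitem[Tang and Priebe(2018)]{TP} Tang, M. and Priebe, C. E. (2018). Limit theorems for eigenvectors of the normalized Laplacian for random graphs. \emph{Ann. Statist.} 46, 2360--2415.

\bibitem[Wahl(2024)]{Wahl} Wahl, M. (2024). A kernel-based analysis of Laplacian eigenmaps. arXiv:2402.16481.

\end{thebibliography}

\end{document}
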